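\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{Theorem}[lemma]{Theorem}
\newtheorem{Corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\Gn}{\mathcal{G}_n}
\newcommand{\tmix}{\tau_{\mathrm{mix}}}

\begin{document}
\title{Mixing time of exponential random graphs by comparison with independent edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exponential random graphs are a standard model for networks with clustering, and are usually sampled by the Glauber dynamics. Bhamidi, Bresler and Sly showed that for the ferromagnetic model on $n$ vertices this chain mixes in $\Theta(n^2\log n)$ steps throughout the high temperature phase, and that at low temperature every local chain needs $\ee^{\Omega(n)}$ steps.

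We give a short proof of both statements. Instead of following the subgraph counts of the chain, we trap the chain between two Erd\H{o}s--R\'enyi graphs. Each round of updates moves the two densities towards the fixed point of the mean-field map. At low temperature the same comparison, applied to a conditioned Gibbs measure, exhibits a bottleneck with no analysis of the dynamics. Subgraph counts are only ever estimated in $G(n,p)$, by one application of the bounded differences inequality.
\end{abstract}

{\bf MSC subject classification.} 60C05, 05C80, 60J10.

\section{Introduction}

Social networks contain many more triangles than a graph with independent edges and the same density. The exponential random graph model, which goes back to Frank and Strauss \cite{FS}, builds in this tendency by weighting each graph according to its small subgraphs. In the simplest example, a graph with $E$ edges and $T$ triangles has probability proportional to $\exp(hE+\beta T/n)$. Such measures are sampled by Markov chains which change a few edges at a time, so it matters how quickly these chains converge.

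Bhamidi, Bresler and Sly \cite{BBS} showed that the answer is governed by an increasing map $\phi$ of the unit interval. If $\phi$ has only one fixed point and it is attracting, then the Glauber dynamics mixes rapidly. If $\phi$ has two attracting fixed points, then no local chain does. Most of their proof is devoted to a burn-in estimate. For every edge, and every graph $G$ up to a fixed size, they follow the number of copies of $G$ through that edge. They bound the drift of each count in terms of the others, and control all the counts together by comparison with biased random walks. Their low temperature theorem rests on the same estimate.

{\bf Our results:}
We prove both theorems, in the same generality, without this machinery. Our starting point is a one-line observation: in $G(n,p)$ all update probabilities are close to $\phi(p)$, so by monotonicity they are at most about $\phi(p)$ in \emph{every subgraph} of $G(n,p)$. It turns the burn-in into a deterministic induction, and the low temperature theorem into a statement about the Gibbs measure alone. The asymptotic independence of the edges at high temperature comes with it. Apart from elementary probability, we quote only the bounded differences inequality and, for the $n^2\log n$ lower bound, two textbook facts on the spectral gap.

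{\bf Relevant literature:}
The theorems are those of \cite{BBS}. So is the plan of a burn-in followed by a contraction, which draws on \cite{BD,DF}, and our Lemma~\ref{l:contraction} is a compact form of their path coupling computation. What is new here is the burn-in argument and the bottleneck argument. The later works we know that cover the whole high temperature phase, or go beyond it, quote or adapt the estimates of \cite{BBS}; see \cite{RR,GN,BNN,W,FLW}. Among them, Reinert and Ross \cite{RR} also compare the model with $G(n,p)$ through the Glauber dynamics, but they use the mixing theorem as an input. Functional inequalities give another route to rapid mixing \cite{SS}, under a Dobrushin-type condition which covers only part of the phase. Large deviation theory \cite{CD} describes the Gibbs measure in the cut metric, which does not control individual update probabilities.

Deducing stochastic domination from single-site conditional probabilities, as we do at low temperature, is a classical device; compare Holley \cite{H}. The 2008 version of \cite{BBS} proves only the upper half of the bound $\Theta(n^2\log n)$. For the lower half we adapt an argument of Ding and Peres \cite[Appendix]{DP} for the Ising model; see also \cite{N} for general monotone systems.

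\subsection{Definitions and Notation}

Let $M=\binom n2$, and identify the set $\Gn$ of graphs on $[n]$ with $\{0,1\}^M$. The letters $e,f,g$ range over the $M$ pairs of vertices, which we call edges whether or not they are present. We write $x_e$ or $x(e)$ for a coordinate of $x$, $|x|=\sum_e x_e$ for the number of edges present, and $x\le y$ for the coordinatewise order. The all-ones vector is $\one$. For a graph $G=(V,E)$ put
\[
N_G(x)=\sum_{\iota}\ \prod_{\{u,v\}\in E}x_{\{\iota(u),\iota(v)\}},
\]
where $\iota$ runs over the injections from $V$ to $[n]$.

{\bf Gibbs measure:}
Fix graphs $G_i=(V_i,E_i)$, $1\le i\le s$, each with at least one edge, where $G_1$ is a single edge. Fix $\beta_1\in\mathbb R$ and $\beta_2,\dots,\beta_s\ge0$. All constants may depend on these data, and $n$ is always assumed large.

\begin{definition}
The exponential random graph is the probability measure $\pi$ on $\Gn$ given by
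\[
\pi(x)\propto\exp H(x),\qquad H(x)=\sum_{i=1}^s\beta_i\frac{N_{G_i}(x)}{n^{|V_i|-2}}.
\]
\end{definition}

We regard $H$ as a multilinear polynomial on $[0,1]^M$, and write $\partial_e=\partial/\partial x_e$. With $\sigma(z)=\ee^z/(1+\ee^z)$, define
\[
h_e=\partial_eH,\qquad q_e=\sigma(h_e),\qquad r_e=\sum_f\partial_fh_e=\sum_f\partial_eh_f .
\]
Under $\pi$, the conditional probability that $e$ is present given the other edges is $q_e(x)$. The polynomial $h_e$ has nonnegative coefficients, except perhaps for its constant term. Hence $h_e$, $q_e$, $r_e$ and $\partial_fh_e$ are all nondecreasing in $x$, and $\partial_f h_e\ge0$.

{\bf Glauber dynamics and local chains:}
Let $(e_t,U_t)_{t\ge1}$ be independent, with $e_t$ a uniform edge and $U_t$ an independent uniform variable in $(0,1)$.

\begin{definition}
The Glauber dynamics obtains $X_t$ from $X_{t-1}$ by leaving all edges other than $e_t$ alone and setting
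\begin{equation}\label{e:update}
X_t(e_t)=\ind\{U_t\le q_{e_t}(X_{t-1})\}.
\end{equation}
\end{definition}

This chain is irreducible, aperiodic and reversible for $\pi$. We drive all its copies by the same variables $(e_t,U_t)$. Since $q_e$ is nondecreasing, every copy then stays between the copies $X^-_t$ and $X^+_t$ started from the empty and the complete graph. More generally, a Markov chain on $\Gn$ with stationary distribution $\pi$ is \emph{local} if each step changes at most $o(n)$ edges.

{\bf Mixing time:}
The mixing time $\tmix$ is the least $t$ such that, from every initial graph, the law at time $t$ is within total variation distance $1/\ee$ of $\pi$.

{\bf Phase identification:}
For $p\in[0,1]$ let
\[
\Psi(p)=\sum_{i=1}^s2\beta_i|E_i|\,p^{|E_i|-1},\qquad \phi(p)=\sigma(\Psi(p)).
\]
The parameters are in the \emph{high temperature phase} if $\phi$ has exactly one fixed point $p^*$, and $\phi'(p^*)<1$. They are in the \emph{low temperature phase} if $\phi$ has at least two fixed points at which $\phi'<1$. The map $\phi$ is continuous and nondecreasing, with $\phi(0)>0$ and $\phi(1)<1$. So at high temperature
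\begin{equation}\label{e:towards}
b<\phi(b)\le p^*\le\phi(a)<a\qquad\text{whenever }0\le b<p^*<a\le1 .
\end{equation}

\subsection{Results}

The first two statements are the main theorems of \cite{BBS}.

\begin{Theorem}[High temperature]\label{t:high}
In the high temperature phase the Glauber dynamics has $\tmix=\Theta(n^2\log n)$.
\end{Theorem}

\begin{Theorem}[Low temperature]\label{t:low}
In the low temperature phase there is $\eta>0$ such that every Markov chain with stationary distribution $\pi$ which changes at most $\eta n$ edges per step has $\tmix\ge\ee^{\Omega(n)}$. In particular this holds for the Glauber dynamics and for every local chain.
\end{Theorem}

We also recover the comparison with the Erd\H{o}s--R\'enyi graph. We prove convergence only, and do not claim the rate written in Theorem~7 of the 2008 version of \cite{BBS}.

\begin{Theorem}[Asymptotic independence of edges]\label{t:indep}
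In the high temperature phase, $X\sim\pi$ can be coupled with $Y\sim G(n,p^*)$ so that $\max_e\prob(X_e\ne Y_e)\to0$. Hence, for fixed $k$, the indicators of any $k$ distinct edges converge in law to independent Bernoulli$(p^*)$ variables.
\end{Theorem}

\begin{Corollary}[Weak pseudo-randomness]\label{c:pseudo}
In the high temperature phase, with probability $1-o(1)$ every set $S\subseteq[n]$ spans $p^*|S|^2/2+o(n^2)$ edges of $X\sim\pi$. That is, $X$ is weakly pseudo-random in the sense of \cite{CGW}.
\end{Corollary}

\subsection{Idea of the proof}

\begin{itemize}
\item Alongside the Glauber dynamics we run, for each $p$, the chain $Y^p$ which uses the constant $p$ in place of $q_e$ in \eqref{e:update}. It has law $G(n,p)$ at all times. While $X\le Y^a$, the update probabilities of $X$ are at most any fixed $a'>\phi(a)$. Once every edge has been updated again, we therefore have $X\le Y^{a'}$.

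\item Starting from $a=1$, a bounded number of such rounds brings $a$ close to $p^*$, and similarly from below. This burn-in takes $O(n^2\log n)$ steps, against $O(n^2)$ in \cite{BBS}, which costs nothing in Theorem~\ref{t:high}. After it, the condition $\phi'(p^*)<1$ makes the distance between $X^+$ and $X^-$ contract.

\item At low temperature, take $a$ with $\phi(a)<a$, and condition $\pi$ on all update probabilities being at most $a$. The conditioned measure is dominated by $G(n,a)$, so its update probabilities are in fact at most about $\phi(a)$. It thus lives far from the boundary of the set on which we conditioned, and this is a bottleneck.
\end{itemize}

\section{Proof of the main results}

\subsection{Subgraph counts}

We use the bounded differences inequality \cite{McD}. If $Y$ has independent coordinates, and changing coordinate $f$ changes $F$ by at most $c_f$, then
\[
\prob\big(|F(Y)-\E F(Y)|\ge\eps\big)\le2\exp\Big(-2\eps^2\Big/\sum_fc_f^2\Big).
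\]

\begin{lemma}\label{l:counts}
(a) There is a constant $C$ such that changing one edge of a graph changes each $q_e$ by at most $C/n$.

(b) Fix $p\in[0,1]$ and $\eps>0$, and let $Y\sim G(n,p)$. With probability $1-\ee^{-\Omega(n)}$,
\[
|q_e(Y)-\phi(p)|\le\eps\quad\text{and}\quad|r_e(Y)-\Psi'(p)|\le\eps\qquad\text{for all }e.
\]
\end{lemma}

\begin{proof}
Fix $e$. Exactly $2|E_i|(n-2)!/(n-|V_i|)!\sim2|E_i|n^{|V_i|-2}$ injections send an edge of $G_i$ onto $e$. So $\Psi_n(p):=h_e(p\one)$ is a polynomial, not depending on $e$, whose coefficients converge to those of $\Psi$. By multilinearity and the chain rule,
\[
\E h_e(Y)=\Psi_n(p)\to\Psi(p),\qquad \E r_e(Y)=r_e(p\one)=\Psi_n'(p)\to\Psi'(p).
\]

Changing $x_f$ changes $h_e$ by at most $c_f:=\partial_fh_e(\one)$, and $c_e=0$. If $f\ne e$, then $e\cup f$ has at least three vertices, and $O(n^{|V_i|-3})$ injections of $V_i$ have them all in their image. Hence $c_f=O(1/n)$, which gives (a) because $\sigma$ is $1$-Lipschitz. Also $\sum_fc_f=\Psi_n'(1)=O(1)$, so $\sum_fc_f^2=O(1/n)$.

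Changing $x_f$ changes $r_e$ by at most $\sum_g\partial_g\partial_fh_e(\one)$. This is at most $c_f\max_i|E_i|$, since $\partial_fh_e$ has nonnegative coefficients and degree at most $\max_i|E_i|$. Now (b) follows from the bounded differences inequality for $h_e$ and $r_e$, and a union bound over $e$.
\end{proof}

\subsection{Burn-in period}

Give the edges independent uniform labels in $(0,1)$ at time $0$, independently of everything else. At step $t$, replace the label of $e_t$ by $U_t$. Let $Y^p_t$ be the graph of edges whose label at time $t$ is at most $p$. Given $e_1,\dots,e_t$, the labels at time $t$ are still independent and uniform. Hence $Y^p_t\sim G(n,p)$ for every $p$ and $t$, and $Y_t^p$ is nondecreasing in $p$. Put $\ell=\lceil4M\log M\rceil$.

\begin{lemma}\label{l:burnin}
In the high temperature phase, fix $0<b<p^*<a<1$. There is a constant $K$ such that, for each $t\ge K\ell$, with probability at least $1-M^{-2}$,
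\[
Y^b_t\le X^-_t\le X^+_t\le Y^a_t .
\]
\end{lemma}

\begin{proof}
Let $a_0=1$ and $a_{k+1}=(a_k+\phi(a_k))/2$. By \eqref{e:towards} we have $p^*\le\phi(a_k)<a_{k+1}<a_k$. So $a_k$ decreases to a fixed point of $\phi$, which must be $p^*$. In the same way, the sequence $b_k$ given by this recursion with $b_0=0$ increases to $p^*$, and $\phi(b_k)>b_{k+1}$. Choose $K$ with $b\le b_K$ and $a_K\le a$.

Set $t_k=t-(K-k)\ell$, and consider the following two events.
\begin{itemize}
\item[(i)] For each $k<K$, every edge is chosen at some step in $(t_k,t_{k+1}]$.
\item[(ii)] For each $k<K$, each time $j\in[t_0,t]$ and each edge $e$,
\[
q_e(Y_j^{a_k})\le a_{k+1}\quad\text{and}\quad q_e(Y_j^{b_k})\ge b_{k+1}.
\]
\end{itemize}
The first fails with probability at most $KM(1-1/M)^\ell\le KM^{-3}$. By Lemma~\ref{l:counts}(b), the second fails with probability at most $2K(K\ell+1)\ee^{-\Omega(n)}$. The sum is less than $M^{-2}$. Assuming both events, we show by induction on $k\le K$ that
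\begin{equation}\label{e:induction}
X^+_j\le Y_j^{a_k}\qquad\text{for all }j\in[t_k,t].
\end{equation}

For $k=0$ the right side is the complete graph. Suppose \eqref{e:induction} holds for some $k<K$. Take $j\in[t_{k+1},t]$ and an edge $e$, and let $u\le j$ be the last step at which $e$ was chosen. By (i), $u-1\ge t_k$. So \eqref{e:induction} and (ii) give $q_e(X^+_{u-1})\le q_e(Y^{a_k}_{u-1})\le a_{k+1}$, and
\[
X_j^+(e)=\ind\{U_u\le q_e(X^+_{u-1})\}\le\ind\{U_u\le a_{k+1}\}=Y_j^{a_{k+1}}(e).
\]
This completes the induction. Reversing the inequalities gives $X^-_j\ge Y_j^{b_k}$ for $j\in[t_k,t]$. Now take $k=K$ and $j=t$.
\end{proof}

\subsection{Coupling at high temperature}

Since $\sigma'=\sigma(1-\sigma)$, we have $p^*(1-p^*)\Psi'(p^*)=\phi'(p^*)<1$. We may therefore fix $\delta>0$ so small that $b=p^*-\delta$ and $a=p^*+\delta$ lie in $(0,1)$ and
\[
\kappa:=a(1-b)\big(\Psi'(a)+\delta\big)<1 .
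\]
Call a graph $x$ \emph{good} if $b\le q_e(x)\le a$ and $r_e(x)\le\Psi'(a)+\delta$ for all $e$.

\begin{lemma}\label{l:contraction}
If $x\le y$ are good, then $\sum_e\big(q_e(y)-q_e(x)\big)\le\kappa\,(|y|-|x|)$.
\end{lemma}

\begin{proof}
On the interval $[h_e(x),h_e(y)]$ we have $b\le\sigma\le a$, and so $\sigma'\le a(1-b)$. Since $\partial_fh_e$ is nondecreasing, the mean value theorem gives
\[
q_e(y)-q_e(x)\le a(1-b)\big(h_e(y)-h_e(x)\big)\le a(1-b)\sum_f(y_f-x_f)\,\partial_fh_e(y).
\]
Sum over $e$, and use $\sum_e\partial_fh_e(y)=r_f(y)\le\Psi'(a)+\delta$.
\end{proof}

{\bf Proof of Theorem \ref{t:high}, upper bound.}
Let $K$ be given by Lemma~\ref{l:burnin}, and let $t\ge K\ell$. By \eqref{e:towards} and Lemma~\ref{l:counts}(b), with probability $1-\ee^{-\Omega(n)}$ we have
\[
q_e(Y^b_t)\ge b,\qquad q_e(Y_t^a)\le a,\qquad r_e(Y^a_t)\le\Psi'(a)+\delta\qquad\text{for all }e.
\]
In that case every graph between $Y^b_t$ and $Y^a_t$ is good. So by Lemma~\ref{l:burnin}, both $X^-_t$ and $X^+_t$ are good with probability at least $1-2M^{-2}$.

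Let $D_t=|X^+_t|-|X^-_t|$ be the number of disagreements. By \eqref{e:update},
\[
\E\big[D_{t+1}\mid X_t^+,X_t^-\big]=\Big(1-\frac1M\Big)D_t+\frac1M\sum_e\big(q_e(X^+_t)-q_e(X^-_t)\big).
\]
The last term is always at most $1$. When both graphs are good it is at most $\kappa D_t/M$, by Lemma~\ref{l:contraction}. Hence
\[
\E D_{t+1}\le\Big(1-\frac{1-\kappa}M\Big)\E D_t+\frac2{M^2}\qquad(t\ge K\ell),
\]
and iterating,
\[
\E D_{K\ell+j}\le M\ee^{-(1-\kappa)j/M}+\frac2{(1-\kappa)M}.
\]
For $j=\lceil2M\log M/(1-\kappa)\rceil$ this is $O(1/M)$. So at time $K\ell+j=O(n^2\log n)$, with probability $1-o(1)$, the chains $X^+$ and $X^-$ agree. A copy started from any given graph then agrees with a stationary copy, since both lie between them. Thus $\tmix\le K\ell+j$. \qed

\medskip

For the lower bound we recall two facts about a finite, irreducible, aperiodic, reversible chain with spectral gap $\gamma$ \cite[Theorem~12.5 and Lemma~13.7]{LP}. For every function $F$, and with $X_0\sim\pi$,
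\[
\tmix\ge(\gamma^{-1}-1)\log(\ee/2),\qquad \Var_\pi F\le\frac1{2\gamma}\,\E\big(F(X_1)-F(X_0)\big)^2 .
\]

{\bf Proof of Theorem \ref{t:high}, lower bound.}
Write $\tau=\tmix\ge1$. One step changes $|x|$ by at most $1$, so these facts give $\Var_\pi|x|\le1/(2\gamma)\le3\tau$. By Chebyshev's inequality, there is an interval of length $40\sqrt\tau$ which contains $|x|$ with $\pi$-probability at least $0.99$. Each of $|X^+_\tau|$ and $|X_\tau^-|$ misses this interval with probability at most $0.01+1/\ee<0.4$. Hence
\begin{equation}\label{e:close}
\prob\big(D_\tau\le40\sqrt\tau\big)\ge0.2 .
\end{equation}
On the other hand $D_\tau\ge R$, where $R$ is the number of edges not chosen in the first $\tau$ steps. We have $\E R=M(1-1/M)^\tau$. Also $\Var R\le\E R$, because $(1-2/M)^\tau\le(1-1/M)^{2\tau}$. If $\tau\le\frac13M\log M$, then $\E R\ge(1-o(1))M^{2/3}$, which is much larger than $\sqrt\tau$. Chebyshev's inequality then gives $R>40\sqrt\tau$ with probability $1-o(1)$, contradicting \eqref{e:close}. So $\tau>\frac13M\log M$. \qed

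\subsection{Slow mixing at low temperature}

{\bf Proof of Theorem \ref{t:low}.}
Let $p_1<p_2$ be fixed points at which $\phi'<1$. Taking $a$ just above $p_1$ and $b$ just below $p_2$, we obtain $a<b$ with $\phi(a)<a$ and $\phi(b)>b$. Fix $\eps>0$ with $\phi(a)\le a-2\eps$ and $\phi(b)\ge b+2\eps$. The sets
\[
A=\{x:q_e(x)\le a\text{ for all }e\},\qquad B=\{x:q_e(x)\ge b\text{ for all }e\}
\]
are disjoint, and they are nonempty by Lemma~\ref{l:counts}(b). So one of them has measure at most $1/2$. Suppose first that it is $A$, and let $X\sim\pi_A:=\pi(\,\cdot\mid A)$.

The set $A$ is closed under deleting edges. So the conditional probability that $X_e=1$ given all other edges is either $0$ or $q_e(X)$, and in both cases it is at most $a$. By averaging, the same bound holds given any subset of the other edges. Generating the edges of $X$ one at a time from independent uniform variables therefore couples $X$ with $Y\sim G(n,a)$ so that $X\le Y$. By Lemma~\ref{l:counts}(b) there is $c>0$ such that, with probability at least $1-\ee^{-cn}$,
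\[
q_e(X)\le q_e(Y)\le\phi(a)+\eps\le a-\eps\qquad\text{for all }e.
\]
By Lemma~\ref{l:counts}(a), such a graph stays in $A$ when at most $\eta n$ edges are changed, where $\eta=\eps/C$. So the transition matrix $P$ of any chain as in the theorem satisfies
\begin{equation}\label{e:bottleneck}
\sum_{x\in A}\pi_A(x)P(x,A^c)\le\ee^{-cn}.
\end{equation}

Start this chain $(Z_t)$ from $\pi_A$. Since $\pi_A\le\pi/\pi(A)$ and $\pi$ is stationary, $\prob(Z_t=x)\le\pi(x)/\pi(A)$ for all $t$ and $x$. By \eqref{e:bottleneck}, each step is an exit from $A$ with probability at most $\ee^{-cn}$, so $\prob(Z_t\notin A)\le t\ee^{-cn}$. At $t=\tmix$ this probability is at least $\pi(A^c)-1/\ee\ge1/2-1/\ee$. Hence $\tmix\ge(1/2-1/\ee)\,\ee^{cn}$.

If instead $\pi(B)\le1/2$, we reverse the inequalities. The set $B$ is closed under adding edges, so under $\pi(\,\cdot\mid B)$ each conditional probability is either $1$ or $q_e(X)\ge b$. Thus $X\ge Y$ for some $Y\sim G(n,b)$, and $q_e(X)\ge b+\eps$ for all $e$ with probability $1-\ee^{-\Omega(n)}$. The rest is unchanged. \qed

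\section{Asymptotic independence of edges and weak pseudo-randomness}

Both remaining statements come from running the burn-in in equilibrium.

\medskip
{\bf Proof of Theorem \ref{t:indep}.}
Fix a small $\delta>0$, and apply Lemma~\ref{l:burnin} with $b=p^*-\delta$, $a=p^*+\delta$ and $t=K\ell$. Start the dynamics from $\pi$, independently of the labels and the updates. Put $X=X_t\sim\pi$ and $Y=Y_t^{p^*}\sim G(n,p^*)$. With probability at least $1-M^{-2}$, both graphs lie between $Y^b_t$ and $Y^a_t$. So for every $e$,
\[
\prob(X_e\ne Y_e)\le\prob\big(Y^b_t(e)\ne Y_t^a(e)\big)+M^{-2}=2\delta+M^{-2}.
\]
Letting $\delta\to0$ slowly enough with $n$ gives the coupling. A union bound over the $k$ edges gives the second assertion. \qed

\medskip
{\bf Proof of Corollary \ref{c:pseudo}.}
In this coupling, Markov's inequality shows that $X$ and $Y$ differ in $o(n^2)$ edges with probability $1-o(1)$. By the bounded differences inequality, the number of edges of $Y$ inside a given set $S$ is within $n^{7/4}$ of $p^*\binom{|S|}2$, except with probability $\ee^{-\Omega(n^{3/2})}$. A union bound over the $2^n$ sets finishes the proof. \qed

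\end{document}
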